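\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\car}[1]{[\![#1]\!]}

\title{Extrapolation of Carleson Measures and the\\ Dimension Problem for Product BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that product BMO spaces in different numbers of variables are not
isomorphic. The reason is finite dimensional: if $1\le m<n$, then every
factorization of the identity of $H^1_N(\delta^n)$ through $H^1(\delta^m)$ has
constant at least
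$$
c\,N^{\frac{n-m}{2m}}(\log N)^{-\frac{n+m+2}{2}} .
$$
For $m=1$ the power of $N$ is optimal. This is a local form of Bourgain's theorem
on the non-isomorphism of the spaces $H^1(\mathbb D^n)$. It also implies that no
two of these spaces, and no two of their duals, are uniformly homeomorphic or
coarsely equivalent.
\end{abstract}

\section{Introduction}

This note shows that the Banach space structure of product BMO determines the
number of variables. Let $H^1(\delta^n)$ be the dyadic Hardy space with $n$
parameters and $\BMO(\delta^n)$ its dual. Let $H^1_N(\delta^n)$ be the span of the
Haar functions $h_{I_1}\otimes\dots\otimes h_{I_n}$ with $|I_v|>2^{-N}$ for all
$v$. For a finite dimensional space $F$ and a Banach space $Z$ put
$$
\gamma(F,Z)=\inf\{\|U\|\,\|V\| \;:\; U:F\to Z,\ V:Z\to F,\ VU=\Id_F\},
$$
where $U$ and $V$ are linear. For $1\le m<n$ and $N\ge2$ we prove
\begin{equation}\label{main}
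c(m,n)\,\frac{N^{\frac{n-m}{2m}}}{(\log N)^{\frac{n+m+2}{2}}}
\le \gamma\big(H^1_N(\delta^n),H^1(\delta^m)\big)\le N^{\frac{n-m}{2}},
\end{equation}
and we deduce that
\begin{equation}\label{noniso}
\BMO(\delta^n)\ \text{ is not isomorphic to }\ \BMO(\delta^m).
\end{equation}
The background of \eqref{main} and \eqref{noniso} is as follows.

\paragraph{The dimension problem for $H^1$.}
Maurey \cite{maurey} proved that the Hardy space $H^1(\mathbb D^n)$ of the polydisc
is isomorphic to the complex version of $H^1(\delta^n)$. Bourgain \cite{b1,b2} then
showed that these spaces are pairwise non-isomorphic. His invariant is the Hilbert
space valued Hardy space $H^1(\delta^m,\ell^2)$. It has a complemented copy in
$H^1(\delta^{m+1})$ and none in $H^1(\delta^m)$. See \cite{book} for an exposition,
and Kalton and Wojtaszczyk \cite{kw} for further consequences. Since the spaces are
separable duals, the differentiation method of Heinrich and Mankiewicz \cite{hm}
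extends Bourgain's theorem to Lipschitz isomorphisms.

\paragraph{The dimension problem for BMO.}
Non-isomorphic spaces may have isomorphic duals, so Bourgain's theorem leaves
\eqref{noniso} open. The isomorphic theory of BMO is governed by its finite
dimensional building blocks. This is how M\"uller \cite{m88} proved that
$\BMO(\delta)$ is primary, and how Lechner and M\"uller \cite{lm} treated
$\BMO(\delta^2)$. On that level Bourgain's obstruction disappears, because
\begin{equation}\label{collapse}
\sup_{N,L}\ \gamma\big(H^1_N(\delta,\ell^2_L),H^1(\delta)\big)<\infty .
\end{equation}
(The simple reason is recalled after Theorem~\ref{thm:bmo}.) We know of no earlier
decision of \eqref{noniso}, even for $m=1$ and $n=2$.

Each of the following three statements, for $m<n$, contains the non-isomorphism of
the Hardy spaces.
\begin{enumerate}
\item The spaces $H^1_N(\delta^n)$, $N\ge 2$, have no uniformly isomorphic and
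uniformly complemented copies in $H^1(\delta^m)$.
\item No complemented subspace of $\BMO(\delta^m)$ is isomorphic to
$\BMO(\delta^n)$.
\item The spaces $H^1(\delta^m)$ and $H^1(\delta^n)$ are neither uniformly
homeomorphic nor coarsely equivalent, and the same holds for their duals.
\end{enumerate}
They are proved in Theorems~\ref{thm:local}, \ref{thm:bmo} and~\ref{thm:coarse}.
The last two carry over to $H^1(\mathbb D^n)$, to its dual, and to the product BMO
of Chang and Fefferman on the $n$-torus. The two powers of $N$ in \eqref{main} agree
when $m=1$. For $m\ge2$ we do not determine the correct power.

The proof of Proposition~\ref{prop:extra} parallels M\"uller's paper \cite{m09} on rearrangements of the Haar
system. There an estimate is moved from one exponent to another by a pointwise
factorization and H\"older's inequality. One of the factors is a maximal function,
used earlier by K.~Smela, whose integral is evaluated as a Carleson measure. We use
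a similar link between Carleson measures, maximal functions and factorization to
pass from BMO estimates to weighted $L^p$ estimates, and we keep track of the
constant. With $m$ parameters it grows like $p^m$. The new point is that random
products of Carleson collections detect this growth through an arbitrary
complemented embedding.

Some further ingredients are borrowed. Without the weight,
Proposition~\ref{prop:extra} is the John--Nirenberg inequality of Chang and
Fefferman \cite{cf}. The weight is produced by the iteration of Rubio de Francia
\cite{rdf}, and the passage to large subsets of rectangles is a standard device,
see \cite{fj}. Growth in $p$ was used as a local invariant for spaces of analytic
functions by Pe\l czy\'nski \cite{pel}. Our random collections were suggested by
Schechtman's tensor powers of Rosenthal's space \cite{sch} and by the role of
Poisson variables in Rosenthal's inequality \cite{jsz}.

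\section{Preliminaries}

This section fixes the notation and states the results that we quote. Scalars are
real and logarithms have base $2$. The letters $c$ and $C$ denote positive
constants depending at most on $m$ and $n$.

\paragraph{Dyadic rectangles.}
Let $\cD$ be the set of half-open dyadic subintervals of $[0,1)$, and let
$\cT_N=\{I\in\cD:|I|>2^{-N}\}$. The collection $\cT_N$ has $2^N-1$ members and
covers each point $N$ times. We identify $\cD^m$ with the set of dyadic rectangles
$P=P_1\times\dots\times P_m$ in $[0,1)^m$. The strong maximal function is
$$
Mf(t)=\sup_{t\in P\in\cD^m}\frac1{|P|}\int_P|f| .
$$
Doob's inequality, applied in each variable, gives
\begin{equation}\label{doob}
\|Mf\|_q\le p^m\|f\|_q,\qquad 1<p<\infty,\quad \frac1p+\frac1q=1 .
\end{equation}

\paragraph{Carleson constants.}
For a nonnegative family $\kappa=(\kappa_P)_{P\in\cD^m}$ put
$$
\car{\kappa}=\sup_\Omega\frac1{|\Omega|}\sum_{P\subseteq\Omega}\kappa_P|P| ,
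$$
where $\Omega$ runs through the nonempty finite unions of dyadic rectangles. For
$\cL\subseteq\cD^m$ we write $\car{\cL}$ for the Carleson constant of the indicator
of $\cL$. If $m=1$ it suffices to test with dyadic intervals $\Omega$. For all
$\lambda_P\ge0$,
\begin{equation}\label{carleson}
\sum_P\kappa_P|P|\lambda_P\le\car{\kappa}\int\sup_P\lambda_P1_P .
\end{equation}
Indeed, we may assume that only finitely many $\lambda_P$ are nonzero. Then we test
with $\Omega_s=\bigcup\{P:\lambda_P>s\}$ and integrate over $s>0$.

Let $\cC_1,\dots,\cC_n\subseteq\cD$. Take $\lambda_R=1$ if $R\subseteq\Omega$ and
$\lambda_R=0$ otherwise, and apply the one parameter case of \eqref{carleson} in
each of the $n$ variables in turn. This gives
\begin{equation}\label{product}
\car{\cC_1\times\dots\times\cC_n}\le\car{\cC_1}\cdots\car{\cC_n}.
\end{equation}

\paragraph{Product $H^1$ and BMO.}
Let $h_I$ be the Haar function that equals $1$ on the left half of $I$ and $-1$ on
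the right half, and let $h_P=h_{P_1}\otimes\dots\otimes h_{P_m}$. The space
$H^1(\delta^m)$ consists of the series $f=\sum f_Ph_P$ for which
$$
\|f\|_{H^1}=\int S(f)<\infty,\qquad S(f)=\Big(\sum_Pf_P^21_P\Big)^{1/2}.
$$
The Haar functions form a $1$-unconditional basis. Those supported in a given
dyadic cube span an isometric copy of the whole space. Using $k$ disjoint cubes we
find in $H^1(\delta^m)$ a $1$-complemented isometric copy of
$\ell^1_k(H^1(\delta^m))$. Hence
\begin{equation}\label{sums}
\gamma\big(F,H^1(\delta^m)\big)\le\gamma\big(F,\ell^1_k(H^1(\delta^m))\big).
\end{equation}
For a formal series $g=\sum g_Ph_P$ write $g^2$ for the family $(g_P^2)$, and put
$\|g\|_{\BMO}=\car{g^2}^{1/2}$. Under the pairing
$\langle f,g\rangle=\sum f_Pg_P|P|$ the resulting space $\BMO(\delta^m)$ is the dual
of $H^1(\delta^m)$, and
\begin{equation}\label{duality}
\|g\|_{\BMO}\le\|g\|_{(H^1)^*}\le C\|g\|_{\BMO}.
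\end{equation}
See \cite{bernard,cf}, or the remark after Proposition~\ref{prop:extra}.

\paragraph{The classical spaces.}
By Maurey's theorem, $H^1(\mathbb D^n)$ is isomorphic as a real space to
$\ell^1_2(H^1(\delta^n))$. The Riesz projections split the product Hardy space of
the $n$-torus into $2^n$ copies of $H^1(\mathbb D^n)$. So each of these two spaces
contains a complemented copy of $H^1(\delta^n)$ and has a complemented copy in
$H^1(\delta^n)$. It is therefore enough to prove
Theorems~\ref{thm:bmo} and~\ref{thm:coarse} for the real dyadic spaces.

\paragraph{Random signs.}
Let $(\varepsilon_i)$ be independent random signs, and let $f_i\in H^1(\delta^m)$
and $g_i\in\BMO(\delta^m)$ be finite sequences. Kahane's inequality in Hilbert
space, used at each point, gives
\begin{equation}\label{signs1}
\int\Big(\sum_iS(f_i)^2\Big)^{1/2}\le C\,\bE\Big\|\sum_i\varepsilon_if_i\Big\|_{H^1}.
\end{equation}
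Since the Carleson constant is a convex function of the family, we also have
\begin{equation}\label{signs2}
\car{\textstyle\sum_ig_i^2}\le\bE\Big\|\sum_i\varepsilon_ig_i\Big\|_{\BMO}^2 .
\end{equation}

\paragraph{Duals and ultrapowers.}
Let $F$ be finite dimensional and let $Z_\cU$ be an ultrapower of $Z$. Then
\begin{equation}\label{localprinciple}
\gamma(F,Z)\le\gamma(F^*,Z^*)\qquad\text{and}\qquad\gamma(F,Z)\le\gamma(F,Z_\cU).
\end{equation}
The first inequality rests on the principle of local reflexivity \cite{jrz}. Given
$\epsilon>0$ and finite dimensional $G\subseteq Z^{**}$, $G'\subseteq Z^*$, it
provides $T:G\to Z$ with $\|T\|\le1+\epsilon$ that preserves the pairing with $G'$.
If $U:F^*\to Z^*$ and $V:Z^*\to F^*$ satisfy $VU=\Id$, take $G=V^*F$ and $G'=UF^*$.
Then $(U^*|_Z)TV^*=\Id_F$.

The second rests on the local duality of ultrapowers, see \cite{heinrich}. Given
$\epsilon>0$ and finite dimensional $G\subseteq(Z_\cU)^*$, $G'\subseteq Z_\cU$, it
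provides $T:G\to(Z^*)_\cU$ with $\|T\|\le1+\epsilon$ that preserves the pairing with
$G'$. If $VU=\Id_F$ is a factorization through $Z_\cU$, take $G=V^*F^*$ and $G'=UF$.
Represent $U$ and $TV^*$ by operators $U_j:F\to Z$ and $W_j:F^*\to Z^*$. Along $\cU$
their norms tend to $\|U\|$ and $\|TV^*\|$, and $W_j^*U_j\to\Id_F$. Composing with
$(W_j^*U_j)^{-1}$ gives the inequality.

\paragraph{Lipschitz factorization.}
We use the following theorem of Johnson, Maurey and Schechtman \cite{jms}. Let $F$
be finite dimensional, let $Z$ be a Banach space, and let $\Phi:F\to Z$ and
$\Psi:Z\to F$ be Lipschitz maps with $\Psi\Phi=\Id_F$. Then there are linear
operators $U:F\to L^\infty([0,1],Z)$ and $V:L^1([0,1],Z)\to F$ such that
\begin{equation}\label{jms}
VU=\Id_F,\qquad \|U\|\,\|V\|\le2\,\mathrm{Lip}(\Phi)\,\mathrm{Lip}(\Psi).
\end{equation}
Here $L^\infty$ is regarded as a subset of $L^1$. This result is needed only for
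Theorem~\ref{thm:coarse}.

\section{Extrapolation and random Carleson collections}

We begin with the computation behind the proofs. Choose each interval of $\cT_N$
independently with probability $1/N$. The resulting collection has a small Carleson
constant, and it contains $N$ prescribed intervals with probability $N^{-N}$. An
$L^p$ norm with $p=N\log N$ sees such an event at the price of a constant factor.
For a product of $n$ independent collections the same exponent $p$ suffices,
although now $N^n$ prescribed rectangles are caught. On the other hand, in $m$
parameters the $L^p$ norm attached to a Carleson measure grows only like $p^m$. For
$m<n$ these two facts are in conflict.

The first proposition gives the bound $p^m$ after a change of density. It is
essential that the density and the sets $E_P$ depend neither on $\kappa$ nor on $p$.

\begin{prop}\label{prop:extra}
Let $\varphi\ge0$ be a function on $[0,1)^m$ with $\int\varphi\le1$. There exist a
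probability density $w>0$ with $\varphi\le8w$, and measurable sets $E_P\subseteq P$,
$P\in\cD^m$, with $|E_P|\ge|P|/2$, such that
$$
\Big\|\sum_P\kappa_P1_{E_P}\Big\|_{L^p(w)}\le2^{m+2}\,p^m\,\car{\kappa}
$$
for every nonnegative family $\kappa$ and every $2\le p<\infty$.
\end{prop}

\begin{proof}
Let $M^j$ be the $j$-th iterate of $M$, with $M^0=\Id$, and define
$$
u=\sum_{j=0}^\infty2^{-(m+1)j}M^j\big((1+\varphi)^{1/2}\big).
$$
By \eqref{doob} we have $\|u\|_2^2\le8$, and by construction $Mu\le2^{m+1}u$. Put
$w=u^2/\|u\|_2^2$, so that $w\ge(1+\varphi)/8$. Let
$$
E_P=\Big\{s\in P: u(s)\le\frac2{|P|}\int_Pu\Big\}.
$$
Chebyshev's inequality gives $|E_P|\ge|P|/2$. If $s\in E_P$ and $t\in P$, then
$u(s)\le2Mu(t)\le2^{m+2}u(t)$. With $A=4^{m+2}$ this reads
\begin{equation}\label{flat}
w(s)\le A\,w(t),\qquad s\in E_P,\ t\in P.
\end{equation}

Let $q$ be conjugate to $p$, and let $g\ge0$ satisfy $\int g^qw\le1$. Define
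$$
\lambda_P=\frac1{|P|}\int_{E_P}gw\qquad\text{and}\qquad\mu=\sup_P\lambda_P1_P .
$$
By \eqref{carleson}, the maximal function $\mu$ controls the Carleson measure:
\begin{equation}\label{tomax}
\int\Big(\sum_P\kappa_P1_{E_P}\Big)gw=\sum_P\kappa_P|P|\lambda_P
\le\car{\kappa}\int\mu .
\end{equation}
Write $gw=w^{1/p}\cdot gw^{1/q}$ in the definition of $\lambda_P$ and apply
\eqref{flat} to the first factor. We obtain the pointwise factorization
$$
\mu\le(Aw)^{1/p}\,M(gw^{1/q}).
$$
H\"older's inequality and \eqref{doob} now give
$$
\int\mu\le A^{1/p}\|M(gw^{1/q})\|_q\le2^{m+2}p^m .
$$
Insert this in \eqref{tomax} and take the supremum over $g$.
\end{proof}

\paragraph{Remark.}
Put $S_E(g)=(\sum_Pg_P^21_{E_P})^{1/2}$. Since $|P|\le2|E_P|$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{pairing}
|\langle f,g\rangle|\le\sum_P|f_Pg_P|\,|P|\le2\int S(f)\,S_E(g).
\end{equation}
With $\varphi=S(f)$ and $p=2$, Proposition~\ref{prop:extra} thus contains the right
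hand inequality of \eqref{duality}. The left hand one follows by testing $g$
against finite parts of $\sum_{P\subseteq\Omega}g_Ph_P$.

\begin{prop}\label{prop:random}
Let $N\ge2$, and let $\cC$ be the random collection that contains each $I\in\cT_N$
independently with probability $1/N$. Then
$$
\big(\bE\,\car{\cC}^p\big)^{1/p}\le2(\log p+5),\qquad p\ge N.
$$
\end{prop}

\begin{proof}
For $I\in\cT_N$ and $0\le l<N$ let $\xi_{I,l}$ be the number of $J\in\cC$ with
$J\subseteq I$ and $|J|=2^{-l}|I|$. Then
$$
\car{\cC}=\max_{I\in\cT_N}\sum_{l=0}^{N-1}2^{-l}\xi_{I,l}.
$$
Each $\xi_{I,l}$ is either zero or binomial with parameters $2^l$ and $1/N$. Hence
$\bE\exp(\xi_{I,l})\le\exp(2^{l+1}/N)$, and the probability that $\xi_{I,l}$
exceeds $2^{l+1}/N+s$ is at most $e^{-s}$. As $\Gamma(p+1)\le p^p$, it follows that
$\|\xi_{I,l}\|_p\le2^{l+1}/N+p$. Since also $\xi_{I,l}\le2^l$,
$$
\Big\|\sum_{l=0}^{N-1}2^{-l}\xi_{I,l}\Big\|_p
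\le2+\sum_{l\ge0}\min\{1,p2^{-l}\}\le\log p+5 .
$$
Taking the maximum over fewer than $2^N$ intervals costs a factor $2^{N/p}\le2$.
\end{proof}

Next we pass from fixed products of collections to products that vary with the
point of the probability space.

\begin{prop}\label{prop:boxes}
Let $N\ge 2$ and let $b_R$, $R\in\cT_N^n$, be nonnegative measurable functions on a
probability space. Suppose that for all $2\le p<\infty$ and all
$\cC_1,\dots,\cC_n\subseteq\cT_N$,
\begin{equation}\label{hyp}
\Big\|\sum_{R\in\cC_1\times\dots\times\cC_n}b_R^2\Big\|_p
\le B^2p^m\,\car{\cC_1}\cdots\car{\cC_n}.
\end{equation}
Let $k\ge N$, and let $\cA_1(t),\dots,\cA_n(t)\subseteq\cT_N$ depend measurably on
$t$ and have at most $k$ members each. Then the function
$$
\beta(t)=\Big(\sum_{R\in\cA_1(t)\times\dots\times\cA_n(t)}b_R(t)^2\Big)^{1/2}
$$
satisfies
$$
\|\beta\|_{2k\log N}\le CB\,k^{m/2}(\log k)^{(n+m)/2}.
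$$
\end{prop}

\begin{proof}
Put $p=k\log N$, so that $N\le p\le k^2$. Let $\cC_1,\dots,\cC_n$ be independent
copies of the collection in Proposition~\ref{prop:random}, defined on a separate
probability space. Fix $t$. With probability at least $N^{-nk}=2^{-np}$ we have
$\cA_v(t)\subseteq\cC_v$ for all $v\le n$. Therefore
$$
\beta(t)^{2p}\le2^{np}\,\bE\Big(\sum_{R\in\cC_1\times\dots\times\cC_n}b_R(t)^2\Big)^p .
$$
Integrate in $t$. Fubini's theorem, \eqref{hyp} and independence give
$$
\|\beta\|_{2p}^2\le2^nB^2p^m\prod_{v=1}^n\big(\bE\,\car{\cC_v}^p\big)^{1/p}
\le CB^2(k\log k)^m(\log k)^n . \qedhere
$$
\end{proof}

\begin{theorem}\label{thm:local}
Let $1\le m<n$ and $N\ge2$. Then
$$
c\,N^{\frac{n-m}{2m}}(\log N)^{-\frac{n+m+2}{2}}
\le\gamma\big(H^1_N(\delta^n),H^1(\delta^m)\big)\le N^{\frac{n-m}{2}} .
$$
\end{theorem}

\begin{proof}
We start with the upper bound. Write $f\in H^1_N(\delta^n)$ as
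$\sum_Qf^Q\otimes h_Q$, where $Q\in\cT_N^{n-m}$ and $f^Q\in H^1_N(\delta^m)$. Then
$S(f)^2(s,t)=\sum_{Q\ni t}S(f^Q)^2(s)$, and this sum has $N^{n-m}$ terms. Hence
$$
\|f\|_{H^1}\le\sum_Q|Q|\,\|f^Q\|_{H^1}\le N^{\frac{n-m}2}\|f\|_{H^1},
$$
and the upper bound follows from \eqref{sums}.

For the lower bound let $U:H^1_N(\delta^n)\to H^1(\delta^m)$ and
$V:H^1(\delta^m)\to H^1_N(\delta^n)$ satisfy
$$
VU=\Id,\qquad\|U\|=1,\qquad\|V\|=K .
$$
Below $R$ runs through $\cT_N^n$. Put $x_R=Uh_R$ and $y_R=V^*h_R$, where in the
second formula $h_R$ acts as a functional. Then $\langle x_R,y_R\rangle=|R|$. Let
$\cL\subseteq\cT_N^n$, and apply $U$ and $V^*$ to $\sum_{R\in\cL}\varepsilon_Rh_R$.
By \eqref{signs1}, \eqref{signs2} and \eqref{duality},
\begin{equation}\label{primal}
\int\Big(\sum_{R\in\cL}S(x_R)^2\Big)^{1/2}\le C\int\Big(\sum_{R\in\cL}1_R\Big)^{1/2}
\end{equation}
and
\begin{equation}\label{dual}
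\car{\textstyle\sum_{R\in\cL}y_R^2}\le CK^2\car{\cL}.
\end{equation}

\emph{Change of density.}
For $\cL=\cT_N^n$ the right hand side of \eqref{primal} equals $CN^{n/2}$. So we may
apply Proposition~\ref{prop:extra} to
$$
\varphi=cN^{-n/2}\Big(\sum_RS(x_R)^2\Big)^{1/2}.
$$
Let $w$ and $E_P$ be the resulting density and sets. For the rest of the proof
$\|\cdot\|_p$ is the norm of $L^p(w)$. Define
$$
a_R=\frac{S(x_R)}{N^{n/2}\,w}\qquad\text{and}\qquad b_R=S_E(y_R).
$$
As $\varphi\le8w$, we have
\begin{equation}\label{bounded}
\sum_Ra_R^2\le C\quad\text{almost everywhere.}
\end{equation}
Apply \eqref{pairing} to $x_R$ and $y_R$, and sum over $R$. Since $\sum_R|R|=N^n$,
we get
\begin{equation}\label{trace}
N^{n/2}\le2\Big\|\sum_Ra_Rb_R\Big\|_1 .
\end{equation}
Proposition~\ref{prop:extra} with $\kappa=\sum_{R\in\cL}y_R^2$, together with
\eqref{dual} and \eqref{product}, shows that the functions $b_R$ satisfy \eqref{hyp}
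with $B=CK$.

\emph{Concentration on products.}
For $v\le n$ and $I\in\cT_N$ put
$$
\sigma_{v,I}=\Big(\sum_{R:\,R_v=I}a_R^2\Big)^{1/2},\qquad
\sigma=\sum_{v=1}^n\sum_{I\in\cT_N}\sigma_{v,I}.
$$
For $\cL=\{R:R_v=I\}$ the right hand side of \eqref{primal} equals
$C|I|N^{(n-1)/2}$. Thus $\|\sigma_{v,I}\|_1\le C|I|N^{-1/2}$, and summation gives
\begin{equation}\label{slices}
\|\sigma\|_1\le CN^{1/2}.
\end{equation}
Let $k_j=2^jN$, and let $J$ be the least integer with $k_J\ge N^{n/m}$. Then
$k_J\le2N^{n/m}$ and $1\le J\le C\log N$. For each $t$ and $v$ list the intervals
$I\in\cT_N$ in decreasing order of $\sigma_{v,I}(t)$, breaking ties by a fixed
enumeration of $\cT_N$. Let $\cA_{v,j}(t)$ consist of the first $k_j$ intervals of
this list, or of all of them if there are fewer. Put
$$
\cB_j(t)=\cA_{1,j}(t)\times\dots\times\cA_{n,j}(t)\quad(0\le j\le J),
\qquad\cB_{J+1}(t)=\cT_N^n .
$$
These collections increase with $j$. Define
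$$
\alpha_j(t)=\Big(\sum_{R\notin\cB_j(t)}a_R(t)^2\Big)^{1/2},\qquad
\beta_j(t)=\Big(\sum_{R\in\cB_j(t)}b_R(t)^2\Big)^{1/2}.
$$
Let $j\le J$. If $I\notin\cA_{v,j}$, then $\sigma_{v,I}\le\sigma/k_j$. If
$R\notin\cB_j$, then $R_v\notin\cA_{v,j}$ for some $v$. Consequently
$$
\alpha_j^2\le\sum_{v=1}^n\sum_{I\notin\cA_{v,j}}\sigma_{v,I}^2\le\frac{\sigma^2}{k_j}.
$$
By \eqref{slices} we obtain $\|\alpha_j\|_1\le C(N/k_j)^{1/2}$, while
$\|\alpha_j\|_\infty\le C$ by \eqref{bounded}. Let $r=2\log N$ and let $r'$ be the
conjugate exponent. Since $(k_j/N)^{1/r}\le C$,
\begin{equation}\label{alpha}
\|\alpha_j\|_{r'}\le\|\alpha_j\|_1^{1-1/r}\|\alpha_j\|_\infty^{1/r}
\le C(N/k_j)^{1/2},\qquad 0\le j\le J.
\end{equation}
We claim that
\begin{equation}\label{beta}
\|\beta_j\|_r\le CK\,k_j^{m/2}(\log N)^{(n+m)/2},\qquad0\le j\le J+1 .
\end{equation}
For $j\le J$ this is Proposition~\ref{prop:boxes}, because $r\le2k_j\log N$ and
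$\log k_j\le C\log N$. For $j=J+1$ use \eqref{hyp} with $p=r$ and $\cC_v=\cT_N$. As
$\car{\cT_N}=N$, it gives $\|\beta_{J+1}\|_{2r}\le CKr^{m/2}N^{n/2}$, and
$N^{n/2}\le k_J^{m/2}$.

\emph{Conclusion.}
Split $\cT_N^n$ into $\cB_0(t)$ and the differences
$\cB_{j+1}(t)\setminus\cB_j(t)$. By the Cauchy--Schwarz inequality and
\eqref{bounded},
$$
\sum_Ra_Rb_R\le C\beta_0+\sum_{j=0}^J\alpha_j\beta_{j+1}.
$$
Insert this in \eqref{trace}, and apply H\"older's inequality with \eqref{alpha} and
\eqref{beta}. The term $C\beta_0$ obeys the same bound as the term $j=0$, so that
$$
\begin{aligned}
N^{n/2}&\le CK(\log N)^{\frac{n+m}2}\,N^{1/2}\sum_{j=0}^Jk_j^{(m-1)/2}\\
&\le CK(\log N)^{\frac{n+m+2}2}\,N^{\frac12+\frac{n(m-1)}{2m}} .
\end{aligned}
$$
Since $\frac n2-\frac12-\frac{n(m-1)}{2m}=\frac{n-m}{2m}$, this is the lower bound
for $K$.
\end{proof}

The solution of the dimension problem follows by duality.

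\begin{theorem}\label{thm:bmo}
If $1\le m<n$, then $\BMO(\delta^n)$ is not isomorphic to a complemented subspace of
$\BMO(\delta^m)$. In particular the spaces $\BMO(\delta^n)$, $n\ge1$, are pairwise
non-isomorphic.
\end{theorem}

\begin{proof}
The space $F_N=H^1_N(\delta^n)$ is $1$-complemented in $H^1(\delta^n)$, so $F_N^*$
is isometric to a $1$-complemented subspace of $H^1(\delta^n)^*$. If the theorem
failed, then $\gamma(F_N^*,H^1(\delta^m)^*)$ would be bounded in $N$. By
\eqref{localprinciple} the same would hold for $\gamma(F_N,H^1(\delta^m))$, contrary
to Theorem~\ref{thm:local}.
\end{proof}

\paragraph{Remark.}
For comparison we verify \eqref{collapse}. Here $H^1_N(\delta,\ell^2_L)$ is the
space of arrays $(x_{I,l})$, $I\in\cT_N$, $1\le l\le L$, with the norm
$\int(\sum x_{I,l}^21_I)^{1/2}$. Let $(r_i)$ be the Rademacher functions. For
$I=\{r_1=\theta_1,\dots,r_j=\theta_j\}$ put
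$$
A_I=\{r_L=\theta_1,\,r_{2L}=\theta_2,\dots,r_{jL}=\theta_j\},\qquad
f_{I,l}=1_{A_I}r_{jL+l}.
$$
The $f_{I,l}$ are sums of Haar functions over disjoint collections of intervals, and
the sets $A_I$ have the same joint distribution as the intervals $I$. Hence the
$f_{I,l}$ span an isometric copy of $H^1_N(\delta,\ell^2_L)$ in $H^1(\delta)$.
Testing on dyadic intervals gives
$$
\Big\|\sum g_{I,l}f_{I,l}\Big\|_{\BMO}^2
\le\max_I\frac1{|I|}\sum_{I'\subseteq I}|I'|\sum_lg_{I',l}^2 .
$$
By duality the orthogonal projections onto these copies are uniformly bounded.

\bigskip

Because Theorem~\ref{thm:local} is finite dimensional, it also applies to nonlinear
maps. Call a Banach space $X$ a \emph{coarse retract} of $Y$ if there are maps
$\Phi:X\to Y$, $\Psi:Y\to X$ and a constant $L$ such that
\begin{equation}\label{coarse}
\begin{gathered}
\|\Phi(x)-\Phi(x')\|\le L\|x-x'\|+L,\qquad
\|\Psi(y)-\Psi(y')\|\le L\|y-y'\|+L,\\
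\|\Psi(\Phi(x))-x\|\le L
\end{gathered}
\end{equation}
for all $x,x'\in X$ and $y,y'\in Y$. This holds whenever $X$ and $Y$ are uniformly
homeomorphic or coarsely equivalent, as one sees by cutting segments into short
pieces. The next theorem follows from Theorem~\ref{thm:local} and
Proposition~\ref{prop:linear} below.

\begin{theorem}\label{thm:coarse}
If $1\le m<n$, then $H^1(\delta^n)$ is not a coarse retract of $H^1(\delta^m)$, and
$\BMO(\delta^n)$ is not a coarse retract of $\BMO(\delta^m)$.
\end{theorem}

The reduction to linear maps is the one used in \cite{jms} for
$\mathcal L_p$-spaces.

\begin{prop}\label{prop:linear}
Assume \eqref{coarse}, and let $F\subseteq X$ be finite dimensional and the range of
a projection $\pi$ of norm one. Then for some $k$,
$$
\gamma(F,\ell^1_k(Y))\le4L^2\qquad\text{and}\qquad\gamma(F,\ell^\infty_k(Y))\le4L^2 .
$$
\end{prop}

\begin{proof}
Let $\cU$ be a free ultrafilter on $\mathbb N$ and put $Z=Y_\cU$. By \eqref{coarse}
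the formulas
$$
\widetilde\Phi(x)=\big(j^{-1}\Phi(jx)\big)_j,\qquad
\widetilde\Psi\big((y_j)_j\big)=\lim_{\cU}j^{-1}\pi\Psi(jy_j)
$$
define $L$-Lipschitz maps $\widetilde\Phi:F\to Z$ and $\widetilde\Psi:Z\to F$ with
$\widetilde\Psi\widetilde\Phi=\Id_F$. Let $U$ and $V$ be the linear operators given
by \eqref{jms}. Let $\bE_i$ be the conditional expectation with respect to the
dyadic intervals of length $2^{-i}$. Then $V\bE_iU\to\Id_F$. Fix $i$ so large that
$V\bE_iU$ has an inverse of norm at most $2$, and put $k=2^i$.

The range of $\bE_i$ is isometric to $\ell^1_k(Z)$ in the $L^1$ norm and to
$\ell^\infty_k(Z)$ in the $L^\infty$ norm. For either norm, $\bE_iU$ has norm at most
$\|U\|$ and the restriction of $V$ has norm at most $\|V\|$. Thus $\Id_F$ factors
through both spaces with constant at most $4L^2$. These spaces are the ultrapowers
of $\ell^1_k(Y)$ and $\ell^\infty_k(Y)$, so \eqref{localprinciple} completes the
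proof.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:coarse}.}
Write $F_N=H^1_N(\delta^n)$ and $H=H^1(\delta^m)$. Suppose that $H^1(\delta^n)$ is a
coarse retract of $H$ with constant $L$. By \eqref{sums} and
Proposition~\ref{prop:linear}, for each $N$ there is $k$ with
$$
\gamma(F_N,H)\le\gamma(F_N,\ell^1_k(H))\le4L^2 .
$$
Suppose instead that $H^1(\delta^n)^*$ is a coarse retract of $H^*$ with constant
$L$. Apply Proposition~\ref{prop:linear} to $F_N^*$. Together with \eqref{sums} and
\eqref{localprinciple} it gives, for some $k$,
$$
\gamma(F_N,H)\le\gamma(F_N,\ell^1_k(H))\le\gamma(F_N^*,\ell^\infty_k(H^*))\le4L^2 .
$$
For large $N$ either conclusion contradicts Theorem~\ref{thm:local}.\qed

\end{document}
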